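\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Homogeneous separating sets for matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G=\GL_d(\C)$ act by simultaneous conjugation on $n$-tuples of $d\times d$ matrices. For $d=2$, Elmer proved that a separating set of invariants has at least $5n-5$ elements, and constructed a homogeneous one of size quadratic in $n$. We show that for $n\geq3$ a separating set with $\nu$ inhomogeneous members has at least $\max\{8n-14-\nu,\,6n-8\}$ elements, and that $8n-14$ is the exact minimum for homogeneous sets when $n\geq 8$.

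For all $d,n\geq2$ we prove that the least size of a homogeneous separating set has order $D\log d$, where $D$ is the dimension of the algebra of invariants. Thus the general upper bound $2D+1$ fails by an unbounded factor for homogeneous sets. For each fixed $d$ we determine this least size up to an error independent of $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrix invariants}
Fix $d,n\geq2$. Write $\M_d$ for the space of complex $d\times d$ matrices, and let $G=\GL_d(\C)$ act on tuples $\bA=(A_1,\dots,A_n)\in\M_d^n$ by conjugating every entry. The algebra $\C[\M_d^n]^G$ is generated by the traces of words in the $A_i$, and has dimension
\[D=(n-1)d^2+1.\]
The quotient map $\pi:\M_d^n\to X=\Spec\C[\M_d^n]^G$ is surjective, and each fibre contains exactly one conjugacy class of semisimple tuples. See \cite{Procesi,LP} for these facts. When $d=2$, a minimal homogeneous generating set has $\frac16(n^3+11n)$ elements.

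\subsection{Separating invariants}
Following Derksen and Kemper \cite{DK}, a set $S$ of invariants is called \emph{separating} if it distinguishes any two tuples which some invariant distinguishes. Equivalently, $S$ separates the points of $X$. This forces $|S|\geq D$, and there is always a separating set with at most $2D+1$ elements \cite[Theorem~5.3]{KK}. The proof of the latter fact adds together invariants of different degrees, a drawback pointed out in \cite[Section~6]{Kemper}. We call $S$ \emph{homogeneous} if each of its members is homogeneous, and put
\[h(d,n)=\min\{|S| : S\subseteq\C[\M_d^n]^G\text{ is a homogeneous separating set}\}.\]
This is the least number of generators of a graded separating subalgebra.

For $d=2$, Kaygorodov, Lopatin and Popov \cite{KLP} showed that the standard generators cease to separate if any one is omitted. Elmer \cite{Elmer} proved that every separating set has at least $5n-5$ elements, and that $h(2,n)\leq\frac12(n^2+9n-16)$ for $n\geq3$. He later obtained the lower bound $(n-1)d^2+d$ for general $d$, provided $n\geq3$ or $d\geq4$ \cite{Elmer2}.

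\subsection{Statement of results}
Our first theorem improves both bounds of \cite{Elmer}.

\begin{thm}\label{two}
Let $d=2$ and $n\geq3$.
\begin{itemize}
\item[(a)] If $S$ is any separating set, and $\nu$ of its members are inhomogeneous, then
\[|S|\geq\max\{8n-14-\nu,\ 6n-8\}.\]
\item[(b)] There is a separating set of at most $\max\{8n-14,\,7n-6\}$ homogeneous invariants of degree at most $3$.
\end{itemize}
In particular, $h(2,n)=8n-14$ for all $n\geq8$.
\end{thm}

For $n=3,4$ the value $8n-14$ is attained by the generators. The table shows the position for small $n$; the entry $27$ in the last row comes from \cite{Elmer}.

\begin{center}
\begin{tabular}{c|cccccccc}
$n$&3&4&5&6&7&8&9&10\\ \hline
Lower bound of \cite{Elmer}&10&15&20&25&30&35&40&45\\
Upper bound of \cite{Elmer}&10&18&27&37&48&60&73&87\\
$h(2,n)$&10&18&26--27&34--36&42--43&50&58&66
\end{tabular}
\end{center}

So $h(2,n)$ is close to $2D$. This does not persist for larger matrices.

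\begin{thm}\label{order}
There are numbers $\varepsilon_d$, independent of $n$ and tending to $0$ as $d\to\infty$, such that for all $d,n\geq2$,
\[\left(\tfrac18-\varepsilon_d\right)D\log_2d\ \leq\ h(d,n)\ \leq\ 22\,D\log_2d.\]
\end{thm}

Since also $h(d,n)\geq D$, the ratio $h(d,n)/(D\log d)$ lies between two positive absolute constants. For fixed $d$ we can find the leading term exactly. Put
\begin{equation}\label{delta}
\begin{gathered}
\delta_1=d^2,\qquad\delta_2=\lfloor d^2/2\rfloor,\qquad\delta_3=\lfloor d^2/3\rfloor,\\
\delta_k=2d-k+\lfloor(d-k)^2/4\rfloor\quad(4\leq k\leq d).
\end{gathered}
\end{equation}
Let $L=\lcm(1,\dots,d)$. Define $c_d$ to be the minimum of $\sum_m x_m$ over all families of non-negative real numbers $x_m$, indexed by the divisors of $L$, such that
\begin{align}
\sum_{k\mid m}x_m&\geq2\delta_k&&(2\leq k\leq d),\label{LPa}\\
\sum_{k\mid m,\ k\ell\nmid m}x_m&\geq\delta_k&&(1\leq k\leq d,\ \ell\leq d\text{ prime}).\label{LPb}
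\end{align}

\begin{thm}\label{slope}
For every $d\geq2$ we have $h(d,n)=c_dn+O_d(1)$. Moreover:
\begin{itemize}
\item[(a)] $c_d=2d^2$ for $d=2,4,6,8$, and $c_d=2d^2-1$ for $d=3,5,7,9$;
\item[(b)] $c_d>2d^2$ for $d\geq10$;
\item[(c)] $\frac14d^2\log_2d\leq c_d\leq\frac{\e}4d^2\log_2d+3d^2$, where $\e=2.718\ldots$
\end{itemize}
\end{thm}

\begin{cor}
If $d\geq10$ and $n$ is sufficiently large, then no separating set with at most $2D+1$ elements is homogeneous. For each $n\geq2$, the ratio $h(d,n)/D$ tends to infinity with $d$.
\end{cor}

We have not determined $h(2,n)$ for $n=5,6,7$, nor the best constants in Theorem~\ref{slope}(c). The term $6n-8$ ensures that Theorem~\ref{two}(a) is stronger than $5n-5$ for every separating set when $n\geq4$, but we do not claim that it is sharp. The correction $-\nu$ cannot be dropped: applying \cite[Theorem~5.3]{KK} to trace-free matrices and adjoining the $n$ traces gives a separating set of size at most $7n-5$.

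\subsection{Structure of the paper}
Section~2 contains the general tools. As in \cite{DJ,Elmer}, lower bounds come from counting the equations needed to define a variety. We apply this separately to the invariants whose degrees satisfy various divisibility conditions. Section~3 treats $2\times2$ matrices. Theorems~\ref{order} and~\ref{slope} are proved in Sections~4 and~5.

\section{Gradings and the separating variety}

In this section $R$ is any finitely generated graded domain with $R_0=\C$, and $X=\Spec R$. The group $\C^*$ acts on $X$ with a single fixed point $0$. Let $X_k$ be the fixed locus of the group of $k$th roots of unity. It is the zero set of the homogeneous elements, or equally of the homogeneous generators, whose degrees are not divisible by $k$. For a homogeneous set $S$, let $S(k)$ consist of the members whose degrees are divisible by $k$.

\begin{lemma}\label{necessary}
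Suppose that a homogeneous set $S$ separates the points of $X$.
\begin{itemize}
\item[(i)] The set $S(k)$ separates the points of $X_k$.
\item[(ii)] If $k\mid m$, then the zero set of $S(k)\setminus S(m)$ in $X_k$ is $X_m$.
\end{itemize}
\end{lemma}

\begin{proof}
The members of $S\setminus S(k)$ vanish on $X_k$, which gives (i). If $S(k)\setminus S(m)$ vanishes at $x\in X_k$, then so does $S\setminus S(m)$. For $\zeta^m=1$ we then have $f(\zeta x)=f(x)$ for all $f\in S$, so $\zeta x=x$. The reverse inclusion is clear.
\end{proof}

Our upper bounds use the following form of the usual general position argument.

\begin{lemma}\label{general}
Let $W=W_1\times\dots\times W_N$, where each $W_i$ is a subspace of a homogeneous component of $R$. Let $P\subseteq X^2$ be a constructible set of pairs of distinct points, stable under the diagonal action of $\C^*$. Suppose that for each $(x,y)\in P$ there are at least $\dim P$ indices $i$ for which some member of $W_i$ separates $x$ and $y$. Then a general $(f_1,\dots,f_N)\in W$ separates every pair in $P$.
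\end{lemma}

\begin{proof}
The set of $(x,y,f)\in P\times W$ with $f_i(x)=f_i(y)$ for all $i$ has dimension at most $\dim W$. Its fibres over $W$ are unions of one-dimensional $\C^*$-orbits, so its image is not dense in $W$.
\end{proof}

The next result is an approximate converse to Lemma~\ref{necessary}. The two are analogues of the divisibility conditions and of Dixmier's criterion for the degrees of a system of parameters; see \cite{BDP}. For injections defined by sections of a single line bundle, see \cite{Gorlach}.

\begin{prop}\label{sufficient}
Let $m_1,\dots,m_N$ be positive integers. Suppose that whenever $X_k\neq\{0\}$,
\begin{itemize}
\item[(i)] at least $2\dim X_k$ of the $m_i$ are divisible by $k$;
\item[(ii)] for every prime $\ell$, at least $\dim X_k$ of the $m_i$ are divisible by $k$ but not by $k\ell$.
\end{itemize}
Then some $N$ homogeneous elements of $R$ separate the points of $X$.
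\end{prop}

\begin{proof}
Fix finitely many homogeneous generators of $R$. For $x\neq0$, the order $k(x)$ of its stabiliser is the greatest common divisor of the degrees of the generators which do not vanish at $x$. Hence every large multiple of $k(x)$ is the degree of a monomial in the generators which does not vanish at $x$, and the meaning of ``large'' is independent of $x$. There is also a common multiple $M$ of the degrees of the generators such that $R_M$ embeds $\Proj R=(X\setminus\{0\})/\C^*$ in projective space. Multiplying such a monomial by a suitable element of $R_M$, we obtain the following for all large $m$:
\begin{equation}\label{interpolate}
\begin{gathered}
\text{if $x\neq0$, $k(x)\mid m$ and $y\notin\C^*x$,}\\
\text{then some $f\in R_m$ has $f(x)\neq0=f(y)$.}
\end{gathered}
\end{equation}

Let $L'=\lcm(m_1,\dots,m_N)$. Choose distinct large primes $p_1,\dots,p_N$ not dividing $L'$, and put $W_i=R_{m_ip_i}$. It suffices to cover the pairs of distinct points by finitely many sets $P$ satisfying the hypotheses of Lemma~\ref{general}. Stratify $X$ by $\{0\}$ and the finitely many non-empty sets $X_k^\circ=\{x\neq0:k(x)=k\}$.

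First take the pairs $(x,y)$ in different $\C^*$-orbits, and group them by their strata. By symmetry we may assume that $x\in X_k^\circ$ and that the stratum of $y$ has dimension at most $\dim X_k$. The resulting set has dimension at most $2\dim X_k$, so \eqref{interpolate} and (i) apply.

The remaining pairs are $(x,\lambda x)$ with $x\in X_k^\circ$ and $\lambda^k\neq1$. Such a pair is separated by $W_i$ whenever $k\mid m_i$ and $\lambda^{m_ip_i}\neq1$. The pairs with $\lambda^{m_ip_i}\neq1$ for all $i$ form a set of dimension at most $\dim X_k+1\leq2\dim X_k$, so (i) applies again.

Finitely many values of $\lambda$ are left, and each gives a set of dimension at most $\dim X_k$. If $\lambda^{L'}\neq1$, then $\lambda^{m_ip_i}=1$ for at most one $i$, because $\gcd(m_ip_i,m_jp_j)$ divides $L'$ for $i\neq j$. By (i) at least $2\dim X_k-1\geq\dim X_k$ indices are available. If $\lambda^{L'}=1$, choose a prime $\ell$ dividing the order of $\lambda^k$. Then $\lambda^{m_ip_i}\neq1$ for every index counted in (ii).
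\end{proof}

We now turn to lower bounds. The \emph{separating variety} of a representation consists of the pairs $(v,w)$ on which all invariants agree. If $S$ is separating, this variety is defined by the equations $f(v)=f(w)$ with $f\in S$. We need two results on the number of equations defining a variety. The first is a local form of \cite[Theorem~1.1]{JPSW}, with the same proof. Recall that the \emph{nullcone} is the zero set of the homogeneous invariants of positive degree.

\begin{lemma}\label{nullcone}
Let a reductive group $H$ act linearly on a complex vector space $V$. If the zero set of $N$ polynomials agrees with the nullcone in a Zariski neighbourhood of $0$, then $N\geq\dim\C[V]^H$.
\end{lemma}

\begin{proof}
Let $r=\dim\C[V]^H$, and let $\mathfrak m$ be the homogeneous maximal ideal of $\C[V]^H$. By the Reynolds operator, the non-zero local cohomology module $H^r_{\mathfrak m}(\C[V]^H)$ is a summand of $H^r_{\mathfrak m\C[V]}(\C[V])$. The latter is graded, so it remains non-zero after localising at $0$. Local cohomology supported in an ideal generated up to radical by $N$ elements vanishes above degree $N$. Thus $r\leq N$.
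\end{proof}

For the second result, let $E$ be a complex vector space of dimension $s\geq1$, equipped with a family of multilinear forms $E^r\to\C$ for various $r\geq1$. Call a subspace \emph{null} if all these forms vanish on it. Let $Z_n\subseteq E^n$ be the closed cone of tuples whose span is null.

Suppose that a compact Lie group $K$ acts linearly on $E$ and permutes the null subspaces, that its identity component $K^\circ$ is a torus, and that $K/K^\circ$ is cyclic. Suppose also that $E=\bigoplus_{j\in J}E_j$ with the $E_j$ irreducible and pairwise non-isomorphic. Write $E_I=\bigoplus_{j\in I}E_j$, and put
\[\chi=\sum_{I\subseteq J,\ E_I\text{ null}}(-1)^{|I|},\]
the empty set being included.

\begin{lemma}\label{euler}
If $\chi\neq0$ and $n\geq s^2$, then $Z_n$ is not the zero set of fewer than $s(n-s)$ polynomials.
\end{lemma}

The proof combines the cohomological obstruction used for determinantal varieties in \cite{BS} with a fixed point argument of the kind used in \cite{KSS}.

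\begin{proof}
We use rational coefficients. Choose a $K$-invariant Hermitian form on $E$, and let $\Sigma$ be the intersection of $Z_n$ with the unit sphere $S^{2sn-1}$ of $E^n$. Suppose that $Z_n$ is defined by $N<s(n-s)$ polynomials. Then $E^n\setminus Z_n$ is a union of $N$ principal open sets. A smooth affine variety has no homology above its complex dimension, so Mayer--Vietoris gives $\widetilde H_i(E^n\setminus Z_n)=0$ for $i\geq sn+N$. Since $E^n\setminus Z_n$ is homotopy equivalent to $S^{2sn-1}\setminus\Sigma$, Alexander duality gives $\widetilde H^j(\Sigma)=0$ for $j\leq sn-N-2$. In particular $\Sigma\neq\emptyset$, and $\widetilde H^j(\Sigma)=0$ for $j\leq s^2-1$.

Regard $v\in E^n$ as a linear map $\C^n\to E$. Then $v\mapsto vv^*$ maps $\Sigma$ onto the set $Y$ of positive semidefinite operators on $E$ with trace $1$ and null image. This is a compact semialgebraic set of dimension at most $s^2-1$. The fibre over an operator of rank $r$ is the manifold of orthonormal $r$-frames in $\C^n$, which is $2(n-r)$-connected. As $2(n-s)\geq s^2-1$, the Vietoris--Begle theorem gives $H^j(Y)\cong H^j(\Sigma)$ for $j\leq s^2-1$. So $Y$ is acyclic.

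When a torus acts with finitely many orbit types on a compact, finite-dimensional, rationally acyclic space, the fixed set is rationally acyclic \cite[Chapter~III, \S10]{Bredon}. Hence $Y^{K^\circ}$ is acyclic. The Lefschetz formula for a generator of $K/K^\circ$ now shows that $Y^K$ has Euler characteristic $1$.

By Schur's lemma, a point of $Y^K$ acts as a non-negative scalar on each $E_j$. So $Y^K$ is the simplicial complex whose faces are the non-empty sets $I$ with $E_I$ null. Its Euler characteristic is $1-\chi$, a contradiction.
\end{proof}

\section{Invariants of $2\times2$ matrices}

From now on $R=\C[\M_d^n]^G$. In this section $d=2$ and $n\geq3$. Let $\tau\in\C^n$ be the vector of traces of $\bA$, and write the trace-free part of $\bA$ as
\[\begin{pmatrix}\bb&\bc\\ \ba&-\bb\end{pmatrix},\qquad\ba,\bb,\bc\in\C^n.\]
Up to non-zero scalars, the standard generators of $R$ are the coordinates of
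\[\tau,\qquad q=\bb^2+\ba\bc\in\operatorname{Sym}^2\C^n,\qquad w=\ba\wedge\bb\wedge\bc\in{\textstyle\bigwedge^3}\C^n;\]
see \cite[Section~3]{Elmer}. Thus $X_2$ is defined by $\tau=0$ and $w=0$. The product of two coordinates of $w$ is a constant multiple of a $3\times3$ minor of $q$, so $q$ determines $w$ up to sign.

We use the first fundamental theorems for $\mathrm{O}_4$, $\SL_3$ and $\GL_2$. We also recall that for $n\geq3$ the elements of rank at most $4$ in $\operatorname{Sym}^2\C^n$ form a cone of dimension $4n-6$, and the decomposable elements of $\bigwedge^3\C^n$ form a cone of dimension $3n-8$.

\begin{proof}[Proof of Theorem~\ref{two}(a)]
We may assume that $S$ is finite. Split each member of $S$ into its parts of even and of odd degree. Let $S^+$ and $S^-$ be the sets of non-zero even and odd parts. Then $|S^+|+|S^-|\leq|S|+\nu$.

Tuples with $\tau=\bb=0$ map into $X_2$, where $S^-$ vanishes. On pairs of such tuples, the equations $f(\bA)=f(\bA')$ with $f\in S^+$ therefore define
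\[\{(\ba,\bc,\ba',\bc'):\ba\bc-\ba'\bc'=0\}\subseteq(\C^4)^n.\]
This is the nullcone for the orthogonal group of the form $ac-a'c'$. Lemma~\ref{nullcone} gives $|S^+|\geq4n-6$.

Next, $S^-$ vanishes at $\bA$ exactly when $S$ fails to separate $\bA$ and $-\bA$, that is, when $\tau=0$ and $w=0$. This locus is the nullcone of $\SL_3$ acting on $(\C\oplus\C^3)^n$. Hence $|S^-|\geq n+(3n-8)$. Adding the two bounds gives $|S|+\nu\geq8n-14$.

For the other bound we reduce to the cone over a Segre variety with two factors, a case treated in \cite{DJtori}. Consider the pairs of tuples with
\[A_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
A_1'=\begin{pmatrix}1+u_1&0\\0&v_1\end{pmatrix},\]
\[A_i=\begin{pmatrix}0&c_i\\a_i&0\end{pmatrix},\qquad
A_i'=\begin{pmatrix}u_i&c_i'\\a_i'&v_i\end{pmatrix}\qquad(i\geq2).\]
On the open set $u_1\neq-1$, such a pair lies in the separating variety if and only if
\begin{equation}\label{slice}
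u_i=v_i=0\quad(i\geq1),\qquad c_ia_j=c_i'a_j'\quad(i,j\geq2).
\end{equation}
For necessity, compare in turn the eigenvalues of $A_1$, the traces of $A_1A_i$ and $A_i$, and the traces of $A_1A_iA_j$. For sufficiency, invariance under diagonal matrices shows that the value of any invariant at $\bA$ is a polynomial in the $c_ia_j$.

The equations \eqref{slice} define the nullcone of $\GL_2$ acting on the vectors $(a_j,a_j')^T$, on the covectors $(c_i,-c_i')$, and trivially on the $u_i$ and $v_i$. The quotient is the product of $\C^{2n}$ and the variety of $(n-1)\times(n-1)$ matrices of rank at most $2$. It has dimension $2n+(4n-8)$, so $|S|\geq6n-8$ by Lemma~\ref{nullcone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}(b)]
Take the $n$ traces, $4n-6$ general linear forms in $q$, and $\max\{3n-8,2n\}$ general linear forms in $w$. It is enough to show that these separate distinct points $x,y$ of the subvariety $\tau=0$ of $X$, which has dimension $3n-3$.

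Suppose that $w(x)=w(y)$, so that $q(x)\neq q(y)$. If $w(x)\neq0$, then $q(x)$ and $q(y)$ lie in the symmetric square of the same three-dimensional space. If $w(x)=0$, then both have rank at most $2$. In either case $q(x)-q(y)$ has rank at most $4$, and $4n-6$ general linear forms have no common zero on that cone other than $0$.

Suppose that $q(x)=q(y)$. Then $w(x)-w(y)=2w(x)$ is non-zero and decomposable, and the same reasoning applies to the forms in $w$.

The remaining pairs form a $\C^*$-stable set of dimension at most $6n-6$, on which both $q$ and $w$ differ. We have chosen at least $6n-6$ forms in $q$ or $w$, so Lemma~\ref{general} completes the proof.
\end{proof}

\section{Matrices of arbitrary size}

We first identify the fixed loci $X_k$. Given a decomposition $\C^d=\bigoplus_{i\in\Z/k}V_i$ with $\dim V_i=\alpha_i$, put
\[E_\alpha=\bigoplus_{i\in\Z/k}\Hom(V_i,V_{i+1})\subseteq\M_d.\]

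\begin{lemma}\label{fixed}
We have $X_k=\bigcup_\alpha\pi(E_\alpha^n)$. If $k>d$ then $X_k=\{0\}$. If $k\leq d$, then the maximum of $\dim E_\alpha$ over vectors $\alpha$ with positive entries is $\delta_k$, and $\dim X_k\leq n\delta_k$. The maximum is attained by a vector whose entries are all equal, or which has two cyclically consecutive coprime entries.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $k$th root of unity. Conjugation by the matrix acting as $\zeta^i$ on $V_i$ multiplies $E_\alpha$ by $\zeta$, so $\pi(E_\alpha^n)\subseteq X_k$. Conversely, if $\bA$ is semisimple and $\pi(\bA)\in X_k$, then $g\bA g^{-1}=\zeta\bA$ for some $g\in G$. Each $A_j$ maps the generalised $\lambda$-eigenspace of $g$ into the generalised $\zeta\lambda$-eigenspace. Choose coset representatives $\lambda$ for $\C^*/\langle\zeta\rangle$, and let $V_i$ be the sum of the generalised eigenspaces for the values $\zeta^i\lambda$. This puts $\bA$ in some $E_\alpha^n$. If some $\alpha_i$ is zero, then all words of length $k$ vanish on $E_\alpha^n$, so $\pi(E_\alpha^n)=\{0\}$.

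It remains to maximise $\sum\alpha_i\alpha_{i+1}$ over positive vectors. For $k\leq3$ the maximum occurs when the entries differ by at most one, which gives \eqref{delta}. For $k\geq4$ write $\alpha_i=1+\beta_i$, so that the sum is $2d-k+\sum\beta_i\beta_{i+1}$. The last term counts the edges of a triangle-free graph on $d-k$ vertices, so it is at most $\lfloor(d-k)^2/4\rfloor$ by Mantel's theorem. Equality is attained with all but two adjacent $\beta_i$ equal to zero, and then some $\alpha_i$ equals $1$.
\end{proof}

Mantel's theorem also gives $\delta_k\leq\lfloor d^2/4\rfloor$ for $k\geq4$. In particular $\delta_k\leq\delta_2$ for $k\geq2$.

To choose degrees, we use random divisors of $L$. Let $\rho$ be a completely multiplicative function with values in $[0,1]$. Take the exponents of the different primes in $m$ to be independent truncated geometric variables. This gives a distribution $\mathbb P_\rho$ on the divisors $m$ of $L$ such that, for all $k\mid L$ and all primes $\ell$,
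\begin{equation}\label{random}
\mathbb P_\rho(k\mid m)=\rho(k),\qquad
\mathbb P_\rho(k\mid m,\ k\ell\nmid m)\geq\rho(k)(1-\rho(\ell)).
\end{equation}
Let $\mathbb P_1$ be the distribution for $\rho(k)=k^{-1/\ln d}$. Here $\rho(k)\geq1/\e$ for $k\leq d$, and $1-\rho(\ell)\geq1-\exp(-1/\log_2d)\geq1/(1+\log_2d)$. Hence
\begin{equation}\label{theta}
\mathbb P_1(k\mid m,\ k\ell\nmid m)\geq\theta:=\frac1{\e(1+\log_2d)}\qquad(k\leq d).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{order}]
Choose $N=\lceil4D/\theta\rceil$ independent divisors $m_i$ with distribution $\mathbb P_1$. Fix $k\leq d$ and a prime $\ell\leq d$. The number of $m_i$ divisible by $k$ but not by $k\ell$ is binomial with mean at least $4D$. By Chernoff's inequality it is less than $2D$ with probability at most $\exp(-D/2)$. There are at most $d^2<D$ pairs $(k,\ell)$, and $D\exp(-D/2)<1$. So for some choice all these numbers are at least $2D$.

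Since $\dim X_k\leq D$, and primes greater than $d$ divide no $m_i$, Proposition~\ref{sufficient} applies. As $D\geq5$, we obtain
\[h(d,n)\leq N\leq8\e D\log_2d+1\leq22D\log_2d.\qedhere\]
\end{proof}

For the lower bound we construct a large cone in $X_k$ which meets $X_{2k}$ only at the vertex. We use the following results of Le Bruyn and Procesi \cite{LP}. The invariants of representations of a quiver $Q$ with dimension vector $\alpha$, under $\prod\GL_{\alpha_i}(\C)$, are generated by traces along oriented cycles. Suppose that $Q$ is strongly connected and is not a single oriented cycle, and that at every vertex $i$ we have
\begin{equation}\label{simple}
1\leq\alpha_i\leq\min\Big\{\sum_{j\to i}\alpha_j,\ \sum_{i\to j}\alpha_j\Big\},
\end{equation}
the sums being over arrows. Then simple representations of dimension $\alpha$ exist, and the quotient variety has dimension
\begin{equation}\label{quiverdim}
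1+\sum_{i\to j}\alpha_i\alpha_j-\sum_i\alpha_i^2.
\end{equation}

\begin{prop}\label{cone}
Let $M\geq2$ be an integer and $r=\lceil\log_2M\rceil$. If $4r+6\leq k\leq d-4M$, then $X_k$ contains a closed cone $Y$ with $Y\cap X_{2k}=\{0\}$ and $\dim Y\geq2(n-1)M^2$.
\end{prop}

\begin{proof}
Put $M_j=\lceil M/2^j\rceil$, so that $M_r=1$. On the vertex set $\Z/k$ take
\[\alpha=(M_r,\dots,M_1,M_0,M_0,M_1,\dots,M_r,1,\dots,1),\]
starting at the vertex $0$. The entries have sum at most $4M+k\leq d$, and each is at most twice either neighbour. Define $Q$ as follows. Each of the first $2r+1$ steps $i\to i+1$ carries $n$ arrows, labelled $A_1,\dots,A_n$. Each of the other steps, all of which join vertices of dimension $1$, carries one arrow. These arrows are labelled in order
\[A_2,A_1,\dots,A_1,A_2,\]
with $k-2r-3\geq k/2$ copies of $A_1$. Let $Y$ be the quotient variety for $(Q,\alpha)$.

Summing the arrows with the same label, and adding a zero block if necessary, turns a representation of $Q$ into a point of $\M_d^n$. This gives a graded homomorphism $R\to\C[Y]$. Every oriented cycle passes through the vertex $0$, and $\alpha_0=1$. So $\C[Y]$ is generated by the traces of the cycles of length $k$ based at $0$.

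The word labelling such a cycle, read cyclically, has exactly one maximal run of $A_1$ of length at least $k/2$. It therefore labels no path starting at a different vertex. Hence the trace of this word restricts to the trace of the given cycle. It follows that $\C[Y]$ is generated by the image of $R_k$. Thus $Y$ is a closed cone in $X_k$, and it meets $X_{2k}$ only at $0$ because $R_k$ vanishes on $X_{2k}$.

Condition \eqref{simple} holds because $n\geq2$, so $\dim Y$ is given by \eqref{quiverdim}. The step between the two entries $M_0$ contributes $nM^2$. Removing it leaves a path. Pair each vertex other than $0$ with the adjacent step leading towards $0$ along this path. A vertex of dimension $1$ and its step contribute at least $0$ in total. A vertex of dimension $a>1$ and its step contribute at least $(n/2-1)a^2\geq0$. The term for the vertex $0$ cancels the initial $1$. Keeping the contributions of the two entries $M_0$, we get $\dim Y\geq nM^2+(n-2)M^2$.
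\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{order}]
We may assume that $d$ is large. Put $M=\lfloor\frac14(d-d/\log_2d)\rfloor$. Proposition~\ref{cone} applies to each power $k$ of $2$ with
\[4\log_2d+6\leq k\leq d/\log_2d,\]
and there are $\log_2d-O(\log\log d)$ of these. Let $S$ be a homogeneous separating set. By Lemma~\ref{necessary}(ii), the only common zero of $S(k)\setminus S(2k)$ on $Y$ is $0$. Krull's height theorem gives
\[|S(k)\setminus S(2k)|\geq2(n-1)M^2\geq\left(\tfrac18-o(1)\right)D,\]
uniformly in $n$. These subsets of $S$ are pairwise disjoint, and the bound follows.
\end{proof}

\section{The leading term for fixed $d$}

We now show that the degrees in any homogeneous separating set give, after scaling, a solution of \eqref{LPa} and \eqref{LPb}.

\begin{prop}\label{counts}
Let $n\geq d^4$, and let $S$ be a homogeneous separating set.
\begin{itemize}
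\item[(i)] For $2\leq k\leq d$ we have $|S(k)|\geq2\delta_k(n-d^2)$.
\item[(ii)] For $1\leq k\leq d$ and $\ell$ prime we have $|S(k)\setminus S(k\ell)|\geq\delta_k(n-d^2)$.
\end{itemize}
\end{prop}

We need an elementary lemma. Fix a prime $\ell$. Call a non-empty set $C\subseteq\Z/a$ \emph{admissible} if $0$ is a sum of $r$ elements of $C$, with repetitions allowed, only when $\ell\mid r$.

\begin{lemma}\label{admissible}
A non-empty set $C$ is admissible if and only if it lies in a residue class $u\ell^{j-1}$ modulo $\ell^j$, where $j\geq1$, $\ell^j\mid a$ and $0<u<\ell$. These classes are pairwise disjoint.
\end{lemma}

\begin{proof}
Sufficiency and disjointness are clear. Let $C$ be admissible, and let it generate the subgroup $b\Z/a\Z$, where $b\mid a$. Every element of this subgroup is a sum of elements of $C$. Two such expressions have the same length modulo $\ell$, as one sees by appending an expression for the negative of the element. Length therefore defines a surjective homomorphism $b\Z/a\Z\to\Z/\ell$ which equals $1$ on $C$. So $b\ell\mid a$, and $C$ lies in one non-trivial coset of $b\ell\Z/a\Z$ in $b\Z/a\Z$. Take $\ell^{j-1}$ to be the largest power of $\ell$ dividing $b$.
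\end{proof}

\begin{proof}[Proof of Proposition~\ref{counts}]
Choose $\alpha$ as in the last sentence of Lemma~\ref{fixed}, so that $\dim E_\alpha=\delta_k$. We apply Lemma~\ref{euler} to the following data.

For (i), take $E=E_\alpha\oplus E_\alpha$ with the forms $\Tr(A_1\cdots A_r)-\Tr(A_1'\cdots A_r')$ for all $r\geq1$. Then $Z_n$ is the intersection of $E^n$ with the separating variety. By Lemma~\ref{necessary}(i) it is defined by $|S(k)|$ equations.

For (ii), take $E=E_\alpha$ with the forms $\Tr(A_1\cdots A_r)$ for $k\ell\nmid r$. Then $Z_n=E^n\cap\pi^{-1}(X_{k\ell})$. By Lemma~\ref{necessary}(ii) it is the zero set of $S(k)\setminus S(k\ell)$.

In both cases $\dim E\leq d^2$, so it remains to find a group $K$ with $\chi\neq0$. Index a basis of $V_i$ by $\Z/\alpha_i$. Let $T$ be the group of diagonal unitary matrices, and let $\sigma$ be the permutation matrix which adds $1$ to every index. We use $K=(T\times T)\langle(\sigma,\sigma)\rangle$ for (i) and $K=T\langle\sigma\rangle$ for (ii), acting by conjugation.

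Suppose first that $k\geq2$. Regard the matrix units in $E_\alpha$ as directed edges between basis vectors, arranged in $k$ layers. They have distinct non-trivial $T$-weights. So the irreducible $T\langle\sigma\rangle$-summands of $E_\alpha$ correspond to the $\sigma$-orbits of edges, and $E$ is multiplicity-free in both cases. For a set $I$ of orbits, the form $\Tr(A_1\cdots A_r)$ vanishes on $E_I$ exactly when the graph formed by these edges has no closed walk of length $r$.

Call $I$ \emph{full} if it contains an orbit from every layer. In that case every vertex has an outgoing edge, so there is a closed walk. Otherwise there is none. Since the sum of $(-1)^{|B|}$ over the non-empty subsets $B$ of a non-empty finite set is $-1$, we have
\begin{equation}\label{notfull}
\sum_{I\text{ not full}}(-1)^{|I|}=-\sum_{I\text{ full}}(-1)^{|I|}=-(-1)^k.
\end{equation}

\emph{Part} (i). The subspace $E_I\oplus E_{I'}$ is null exactly when neither $I$ nor $I'$ is full. So $\chi=1$ by \eqref{notfull}.

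\emph{Part} (ii), \emph{when $k\geq2$ and $\gcd(\alpha_i,\alpha_{i+1})=1$ for some $i$.} The edges from $V_i$ to $V_{i+1}$ form a single orbit. If $I$ is full, we can walk from $V_{i+1}$ to $V_i$ in $k-1$ steps and return to the starting vertex in one more. So no full set gives a null subspace, and $\chi=-(-1)^k$.

\emph{Part} (ii), \emph{when $k\geq2$ and all $\alpha_i$ equal $a$.} An orbit in a given layer consists of the edges $v\to v+c$ for some $c\in\Z/a$. A full set $I$ is thus a tuple $(C_i)_{i\in\Z/k}$ of non-empty subsets of $\Z/a$. The subspace $E_I$ is null exactly when the sumset $C=\sum_iC_i$ is admissible. For $C$ to lie in a prescribed class modulo $\ell^j$, each $C_i$ must lie in a single class, and these classes must have the prescribed sum. There are $\ell^{j(k-1)}$ choices of classes, and each contributes $(-1)^k$ to $\chi$. By Lemma~\ref{admissible} and \eqref{notfull},
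\[(-1)^k\chi=-1+\sum_{j\geq1,\ \ell^j\mid a}(\ell-1)\ell^{j(k-1)}\equiv-1\pmod\ell.\]

\emph{Part} (ii), \emph{when $k=1$.} Here $E=\M_d$. Let $\Omega=\diag(\omega^v)_{v\in\Z/d}$, with $\omega$ a primitive $d$th root of unity. The irreducible summands of $E$ are the lines $\C\Omega^c$ for $c\in\Z/d$, and the spaces $F_c$ spanned by the edges $v\to v+c$ for $c\neq0$. They are pairwise non-isomorphic.

A null subspace cannot contain $\Omega^0$. Nor can it contain both some $F_c$ and some $\Omega^{c'}$. Indeed, a diagonal matrix unit is a product of $r$ elements of $F_c$ for some $r$, and multiplying it by $\Omega^{c'}$ gives a product of length $r+1$. Both products have non-zero trace, but $\ell$ cannot divide both lengths. Finally, for non-empty $C\subseteq(\Z/d)\setminus\{0\}$, each of $\bigoplus_{c\in C}F_c$ and $\bigoplus_{c\in C}\C\Omega^c$ is null exactly when $C$ is admissible. So the non-empty index sets counted by $\chi$ come in pairs, and $\chi$ is odd.
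\end{proof}

\begin{proof}[Proof of Theorem~\ref{slope}]
We begin with (a)--(c). Add the constraints \eqref{LPb} for $\ell=2$ and $k=1,2,4,\dots,2^{r-1}$ to the constraint \eqref{LPa} for $k=2^r$. They involve disjoint sets of variables, so
\begin{equation}\label{chain}
c_d\geq\sum_{j=0}^{r-1}\delta_{2^j}+2\delta_{2^r}\qquad(2\leq2^r\leq d).
\end{equation}
For $r=1$ the right side is $2d^2$ if $d$ is even and $2d^2-1$ if $d$ is odd. For $r=3$ it is $2d^2+\frac14(d-8)^2$ if $d$ is even and $2d^2+\frac14((d-8)^2-5)$ if $d$ is odd. This proves (b). For $k\geq4$ we have $\delta_k\geq\frac14d^2-\frac12dk$. Taking $r=\lfloor\log_2d\rfloor$ therefore gives
\[c_d\geq\tfrac32d^2-\tfrac12+\tfrac{r-1}4d^2-\tfrac d2(2^{r+1}-4)\geq\tfrac{r+1}4d^2,\]
which proves the lower bound in (c).

Let $\mathbb P_2$ be the distribution \eqref{random} with $\rho(\ell)=\frac12$ for every prime $\ell$. The weights $2d^2\,\mathbb P_2$ satisfy all constraints with $k\leq3$. By \eqref{theta} and the bound $\delta_k\leq d^2/4$, the weights $\frac{d^2}{4\theta}\mathbb P_1$ satisfy \eqref{LPb} for $k\geq4$. They also satisfy \eqref{LPa} for $k\geq4$, since $\mathbb P_1(k\mid m)\geq1/\e\geq2\theta$. Adding the two families proves the upper bound in (c).

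Now let $d\leq9$, with $\rho(\ell)=\frac12$ as before. Then $\delta_k\leq2\rho(k)\delta_2$ for $2\leq k\leq d$. For prime $k$ this says $\delta_k\leq\delta_2$. For $k=4,6,9$ it says $\delta_k\leq\lfloor d^2/4\rfloor$. For $k=8$ it holds because $(\delta_2,\delta_8)$ is $(32,8)$ or $(40,10)$. Hence the weights $4\delta_2\mathbb P_2$ satisfy all constraints with $k\geq2$, and the left side of \eqref{LPb} for $k=1$ is at least $2\delta_2$. If $d$ is even, these weights are feasible and have total $2d^2$. If $d$ is odd, they become feasible on adding $1$ to $x_1$, and then have total $2d^2-1$. Together with \eqref{chain}, this proves (a).

It remains to compare $h(d,n)$ with $c_dn$. Let $n\geq d^4$, and let $S$ be a homogeneous separating set of least size. By Proposition~\ref{counts}, the numbers
\[x_m=\frac{|\{f\in S:\gcd(\deg f,L)=m\}|}{n-d^2}\]
satisfy \eqref{LPa} and \eqref{LPb}. Thus $h(d,n)\geq c_d(n-d^2)$.

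For the reverse inequality, suppose first that $d\notin\{3,5,7,9\}$. Take optimal weights $x_m$, and list each divisor $m$ exactly $\lceil nx_m\rceil$ times. Since $\dim X_k\leq n\delta_k$, this list satisfies the hypotheses of Proposition~\ref{sufficient}. Here condition (i) for $k=1$ holds because $c_d\geq2d^2$, and condition (ii) for primes $\ell>d$ follows from (i). So $h(d,n)\leq c_dn+O_d(1)$.

If $d\in\{3,5,7,9\}$, write $X=\C^n\times X'$, where $X'$ is the quotient of the trace-free tuples. We have $\dim X'\leq n(d^2-1)=2\delta_2n$ and $X'_k\subseteq X_k$. The list obtained in the same way from the weights $4\delta_2\mathbb P_2$ therefore satisfies the hypotheses of Proposition~\ref{sufficient} for $X'$. Adjoining the $n$ traces gives $h(d,n)\leq(2d^2-1)n+O_d(1)$.
\end{proof}

\begin{rem}
Powers of $2$ alone do not determine $c_d$, even asymptotically. Let $t=\sqrt d/\ln d$, and let $Q_\ell$ be the least power of $\ell$ which is at least $t$. For $(\ell,\ell')=(2,3),(3,5),(5,2)$, take the constraints \eqref{LPb} with $k=\ell^jQ_{\ell'}$ and $\ell^j<t$. They involve pairwise disjoint sets of variables, and each has $k=o(d)$, so that $\delta_k\sim d^2/4$. Adding them gives
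\[\liminf_{d\to\infty}\frac{c_d}{d^2\log_2d}\geq\frac{1+\log_32+\log_52}8>\frac14.\]
\end{rem}

\end{document}
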